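# Predicting Cellular Automata Based on Large Simple Groups Is P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that there is a finite group for which predicting the cellular automaton (CA) with rule $\phi(a,b)=ab$ is $\mathbf P$-complete. The group can be $SL_m(\mathbb F_2)$ for a fixed $m$, any alternating or symmetric group of large degree, or any finite simple group of Lie type of large rank.

Moore and Pnin showed that CAs based on solvable groups can be predicted in polylogarithmic parallel time, and asked whether this extends to all finite groups. It does not, unless $\mathbf P=\mathbf{NC}$. They conjectured $\mathbf P$-completeness for every non-solvable group. We prove this for all non-Abelian finite simple groups except finitely many and those of bounded Lie rank. The case of $A_5$ remains open.

PACS Keywords: 02.10, 02.70, 05.45

## 1 Introduction

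Every finite group $G$ defines a cellular automaton, in which each site is the product of its two predecessors. Starting from a row $a_0,a_1,a_2$, we get

$$
\begin{array}{ccccc}
a_0 && a_1 && a_2\\
& a_0a_1 && a_1a_2\\
&& a_0a_1^2a_2
\end{array}
$$

To *predict* the CA is to find the state at the bottom of such a light-cone, $t$ steps below a row of $t+1$ sites. If $G$ is Abelian, the answer is a linear combination of the $a_i$ with binomial coefficients [11].

Moore [13] conjectured that prediction is efficiently parallelizable for every finite group. Moore and Pnin [14] proved this for solvable groups, placing their CAs in $\mathbf{ACC}^1$. They asked whether an $\mathbf{NC}$ algorithm exists for arbitrary finite groups, and now conjectured the opposite: that CAs based on non-solvable groups are $\mathbf P$-complete.

Their evidence was that algebraic circuits over such groups are $\mathbf P$-complete to evaluate [1, 3], a result since extended to loops [15]. But those reductions choose the wiring of the circuit, while in a CA we can only choose the initial row. Hardness proofs for particular CAs, such as rule 110 [16] or majority voting [12], build signals out of localized structures. Here any change in the initial row spreads forever, in both directions, at the speed of light.

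Later work has studied these CAs as subshifts [17] and through their transition graphs [6]. (The "group CAs" of [2] are a different class, whose global maps are homomorphisms.) To our knowledge, no finite group has previously been shown to have a $\mathbf P$-complete CA. We show that $SL_m(\mathbb F_2)$ does for a suitable $m$, and hence so does every group that involves it.

Our starting point is the bottom entry above, $a_0a_1^2a_2$. Every two steps, the even sites feel the odd sites only through their *squares*, and vice versa. So two patterns of involutions on opposite sublattices pass through each other unchanged, even if they don't commute. We keep data on the even sites. On the odd sites we keep a pattern whose squares are trivial except at isolated places, where they make two streams of data interact and emit their product.

As in [1, 4], the products come from non-commuting elements. The main work is to cancel everything else that the interaction creates.

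Sections 3 and 4 define networks of coupled additive CAs and show that one fixed network evaluates all Boolean circuits. Section 5 embeds any network in the CA of a matrix group, and section 6 draws the consequences.

## 2 Definitions

The *prediction problem* for $G$ is the following. Given $a_0,\dots,a_t\in G$ and a subset $F\subseteq G$, does the state at the bottom of the light-cone lie in $F$? This is in $\mathbf P$ by direct simulation. We say the CA is $\mathbf P$-*complete* if this problem is $\mathbf P$-complete under $\mathbf{LOGSPACE}$ many-one reductions.

We reduce from CIRCUIT VALUE for topologically ordered NAND circuits, which is $\mathbf P$-complete [7].

We use light-cone coordinates. A *site* is a point $z=(u,v)\in\mathbb Z^2$, and its time is $u+v$. For a function $f$ on the sites, write

$$f_\ell(u,v)=f(u-1,v),\qquad f_r(u,v)=f(u,v-1)$$

for its values at the left and right predecessors. A *space-time diagram* over $G$ is a function $s:\mathbb Z^2\to G$ with $s=s_\ell s_r$.

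If $f$ takes values in a vector space over $\mathbb F_2$, its *source* is

$$\delta f=f+f_\ell+f_r$$

We call $f$ *free* if $\delta f=0$. The free scalar functions are the diagrams over $\mathbb Z_2$, also known as Ledrappier's subshift [9]. Products of functions are pointwise. We write $\mathbf 1_w$ for the indicator of a site $w$, and $[\,\cdot\,]$ for the truth value of a statement.

Integers are written in binary, using two's complement if they are negative. Write $u\perp v$ if $u$ and $v$ have no 1 bit in common. We will use four versions of Pascal's triangle mod 2:

$$
\begin{aligned}
S(u,v)&=[u\ge0,\ v\ge0,\ u\perp v] & F_1(u,v)&=[u\ge0,\ u\perp v]\\
F_2(u,v)&=[v\ge 0,\ u\perp v] & F_3(u,v)&=[u+v<0,\ u\perp v]
\end{aligned}
$$

If $L$ is a power of 2, the *magnification* of $f$ is defined by

$$f^{\uparrow L}(Lz+w)=S(w)f(z)\qquad\text{for } w\in[0,L)^2$$

Clearly $f^{\uparrow L}=(f^{\uparrow L/16})^{\uparrow16}$ when $L\geq 16$. The next lemma collects standard facts (compare [11]).

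**Lemma 0.** *The functions $F_1,F_2,F_3$ are free, and $\delta S=\mathbf 1_{(0,0)}$. Moreover, $\delta(f^{\uparrow L})=\sum_z\delta f(z)\,\mathbf 1_{Lz}$.*

**Proof.** By Lucas' theorem, $F_1(u,v)\equiv\binom{u+v}{u}$ for $u\ge0$ and every integer $v$. Pascal's rule then shows that $F_1$ is free and gives $\delta S$. Symmetry takes care of $F_2$, and $F_3=F_1+F_2$.

In generating functions, $\delta$ is multiplication by $1+\xi+\eta$. The restriction of $S$ to $[0,L)^2$ is
$$\prod_{2^j<L}(1+\xi^{2^j}+\eta^{2^j})=(1+\xi+\eta)^{L-1}$$
Its source is $1+\xi^L+\eta^L$, and the last claim follows by linearity. ∎

## 3 Networks of additive CAs

A network is a finite collection of additive CAs, some of which have the product of two others as their source. Unlike the triangular systems of [14], its dependencies may form cycles.

**Definition.** A *network* has two disjoint, finite, totally ordered sets of labels $I$ and $J$, a dimension $d_k\geq 1$ for each label $k$, and a set of *tracks* contained in $I\times J$. Each track $c$ has an *offset* $\rho_c\in\mathbb Z^2$.

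Some tracks are *driven*. A driven track $c=(i,j)$ has a left input $a=(i,j')$ and a right input $b=(i',j)$, which are tracks with $j'\ne j$ and $i'\ne i$. It also has a constant $d_{j'}\times d_{i'}$ matrix $g_c$ over $\mathbb F_2$. We require

$$\rho_c-\rho_a\in\{7\}\times(2+16\mathbb Z),\qquad \rho_c-\rho_b\in(2+16\mathbb Z)\times\{7\}\tag{1}$$

A *solution* assigns to each track $c=(i,j)$ a function $X_c$ from sites to $d_i\times d_j$ matrices over $\mathbb F_2$. If $c$ is not driven, $X_c$ must be free. If it is driven, we must have $\delta X_c=\alpha_c\,g_c\,\beta_c$, where

$$\alpha_c(u,v)=X_a(u,\,v-[j<j']),\qquad \beta_c(u,v)=X_b(u-[i<i'],\,v)\tag{2}$$

The offsets play no role in these equations. Both (1) and the shifts in (2) come from the geometry of section 5.

A *program* of degree $k$ and size $n$ is a matrix-valued function whose entries are sums of terms, at most $n$ in total, each a product of $k$ free scalar functions. Networks can generate programs.

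**Lemma 1.** *Fix $k$, $n$, and an undriven track $c$. We can attach new labels and tracks to $c$ so that any program of degree $k$, size $n$ and the right dimensions occurs as $X_c$ in a solution of the attached part. The new tracks carry products of translates of the program's free functions.*

**Proof.** If $k=1$ the program is free, and nothing is needed. Otherwise, let $\Pi$ be the program and let $c=(i,j)$. Translates of free functions are free, so $\delta\Pi$ is a program of degree $k$ and size $3n$.

Give each of its terms one column of a matrix $\Pi^-$ and the corresponding row of a matrix $\Phi$. Put the term's first $k-1$ factors in $\Pi^-$, in the row where the term occurs. Put its last factor in $\Phi$, in the column where it occurs. Then $\delta\Pi=\Pi^-\Phi$, where $\Phi$ is free and $\Pi^-$ has degree $k-1$ and size $3n$.

Add labels $i'$ and $j'$ of dimension $3n$. Place them first in their orders, so that (2) has no shifts. Drive $c$ by tracks $(i,j')$ and $(i',j)$ carrying $\Pi^-$ and $\Phi$, with $g_c=1$ and offsets $\rho_c-(7,2)$ and $\rho_c-(2,7)$. Now apply induction to $(i,j')$. ∎

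Next we show that programs of bounded degree can single out many sites. Given $R$, let $\Lambda\ge\max(16,2R+4)$ be a power of 4, and let $N=\Lambda-1$. Since $dN+e\equiv-(d-e)\pmod\Lambda$,

$$dN+e\text{ has a 1 in the bit of weight }\Lambda/2\quad\text{if }1\le d\le R\text{ and }-2\le e<d\tag{3}$$

So on a grid of spacing $N$, Pascal's triangle is visible only along its edges. These edges will be our wires.

**Lemma 2.** *For any $\mathcal A,\mathcal B,\mathcal C\subseteq\{1,\dots,R\}$, the indicator of*
$$\{(aN,bN):a\in\mathcal A,\ b\in\mathcal B,\ a+b\in\mathcal C\}$$
*is a product of nine free functions, each computable in logarithmic space at sites with polynomially bounded coordinates.*

**Proof.** We first isolate the grid, using the Jacobi sum
$$\psi(u,v)=\sum_{\zeta\in\mathbb F_\Lambda\setminus\{0,1\}}\zeta^{-u}(1+\zeta)^{-v}$$
Each summand is free, and has period $N$ in both variables. We have $\psi(0,0)=0$, and we claim that $\psi(u,v)=[u\perp v]$ elsewhere on $[0,N)^2$.

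If exactly one coordinate is zero, $\psi$ is the sum of a non-trivial character of $\mathbb F_\Lambda^*$ with the term 1 omitted, so it equals 1. If neither is zero, we can sum $\zeta^{N-u}(1+\zeta)^{N-v}$ over the whole field. Only the coefficient of $\zeta^N$ survives. This is $\binom{N-v}{u}\equiv[u\perp v]$, proving the claim.

Note that $3\mid N$. Among three residues mod $N$ spaced $N/3$ apart, one is at least $2N/3$, so its top bit is 1. Doubling mod $N$ rotates the bits and preserves this spacing. Hence every bit is 1 in at least one of the three residues. It follows that
$$\prod_{k=0}^2\psi(u,\,v+1+kN/3)\;\psi(u+1+kN/3,\,v)$$
vanishes unless $N$ divides both $u$ and $v$. When it does, all six factors are 1.

The remaining three factors are
$$\sum_{a_0\in\mathcal A}F_1(u-a_0N,v),\qquad\sum_{b_0\in\mathcal B}F_2(u,v-b_0N),\qquad\sum_{c_0\in\mathcal C}F_3(u,v-c_0N-1)$$
They vanish for $u<N$, for $v<N$, and for $u+v>RN$ respectively. So we need only consider sites $(aN,bN)$ with $a,b\ge1$ and $a+b\le R$.

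At such a site, a term of the first sum is 0 if $a_0>a$, is 1 if $a_0=a$, and is 0 by (3) if $a_0<a$. So this sum is $[a\in\mathcal A]$. Likewise the second is $[b\in\mathcal B]$.

For the third, observe that $u\perp v$ implies $u\perp(-1-u-v)$. A non-zero term therefore needs $c_0\ge a+b$ and $aN\perp(c_0-a-b)N$, which by (3) forces $c_0=a+b$. In that case the two arguments of $F_3$ are bitwise complements, and the term is 1.

All nine functions are sums of bit tests on numbers of logarithmic length. ∎

## 4 A network that evaluates circuits

**Theorem 1.** *There is a network, with a distinguished track, for which the following holds for any constant $T$. To each NAND circuit with $n$ gates there corresponds a solution, and a site $z^*$ with positive coordinates of size $\mathcal O(n^4)$, such that:*

1. *the top left entry of the distinguished track at $z^*$ is the complement of the circuit's output;*
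2. *$z^*$, and the values of all tracks at polynomially bounded sites with $|u+v|\le T$, are computable from the circuit in logarithmic space.*

**Proof.** *The network.* Take labels $i_k$ and $j_k$ for $k\in\mathbb Z_{16}$. Order both families by
$$0<1<\dots<13<15<14$$
Let $\epsilon_k=1$ if $k+1$ precedes $k$ in this order, which happens for $k=14$ and $k=15$. Let $\epsilon_k=0$ otherwise.

Take further labels $i_k^*$ and $j_k^*$, placed before all of these. Every label so far has dimension 2. For $0\le k\le15$, with $k^+=k+1 \bmod 16$, define the following tracks:

| track | labels | offset | left input | right input |
|---|---|---|---|---|
| $a_k$ | $(i_{k^+},j_k)$ | $(9k^+-7,\ 9k+7)$ | $\Pi_k$ | $x_k$ |
| $b_k$ | $(i_k,j_{k^+})$ | $(9k+7,\ 9k^+-7)$ | $x_k$ | $\Pi'_k$ |
| $x_{k^+}$ | $(i_{k^+},j_{k^+})$ | $(9k^+,\ 9k^+)$ | $a_k$ | $b_k$ |
| $\Pi_k$ | $(i_{k^+},j_k^*)$ | $\rho_{a_k}-(7,2)$ | | |
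| $\Pi'_k$ | $(i_k^*,j_{k^+})$ | $\rho_{b_k}-(2,7)$ | | |

Condition (1) holds since $9k^+-9k-7\equiv2\pmod{16}$. The constant matrix is the identity for $a_k$ and $b_k$, and the all-ones matrix $g$ for $x_{k^+}$. By lemma 1, we extend the network so that $\Pi_k$ and $\Pi'_k$ can carry any programs of degree 9 and size 6.

We use the same symbol for a track and the function it carries. Translate the arguments of $a_k$ and $\Pi_k$ by $(\epsilon_k,0)$, and those of $b_k$ and $\Pi_k'$ by $(0,\epsilon_k)$. The equations become

$$\delta a_k=\Pi_kx_k,\qquad \delta b_k=x_k\Pi'_k,\qquad \delta x_{k^+}\big(z+(\epsilon_k,\epsilon_k)\big)=a_k(z)\,g\,b_k(z)\tag{4}$$

*Instructions.* Each $x_k$ will be diagonal, with entries $x_k^1$ and $x_k^2$. Write $e_{\mu\nu}$ for the matrix units. An *instruction* $(\mu,\nu\to\sigma)$ at stage $k$ and site $w$ adds $e_{\sigma\mu}\,\delta\mathbf 1_w$ to $\Pi_k$, and adds $e_{\nu\sigma}\,\delta\mathbf 1_w$ to $\Pi'_k$.

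Suppose that the instructions of a stage have distinct sites. Suppose also that for each of them, $x_k$ is constant on the three sites $w$, $w+(1,0)$ and $w+(0,1)$. Then, summing over the instructions,
$$a_k=\sum x_k^\mu(w)\,e_{\sigma\mu}\mathbf 1_w,\qquad b_k=\sum x_k^\nu(w)\,e_{\nu\sigma}\mathbf 1_w$$
solve the first two equations in (4). The third then says that each instruction gives $x_{k^+}^\sigma$ a source $x_k^\mu(w)x_k^\nu(w)$ at the site $w+(\epsilon_k,\epsilon_k)$.

*The circuit.* Number the gates $1,\dots,n$, including the inputs, and write the value of gate $h$ as $\tau_h=\kappa_h+\pi_h$. For an input, $\kappa_h$ is its value and $\pi_h=0$. For a NAND gate, $\kappa_h=1$ and $\pi_h=\tau_{h_1}\tau_{h_2}$, where $h_1,h_2<h$. Using an extra input equal to 1, we can assume that $h_1\ne h_2$. The output is the NAND gate $n$.

Let $R=2n(n+1)$, and take the least $\Lambda\geq T$ allowed in section 3. Put $u_h=2hN$ and $v_h=2nhN$. For each NAND gate $h$, we give these instructions:

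| stage | site | instruction |
|---|---|---|
| $0$ | $(u_{h_\sigma}+2,\ v_h)$, for $\sigma=1,2$ | $(1,1\to\sigma)$ |
| $1$ | $(u_h,v_h)$ | $(1,2\to1)$ |
| $2,\dots,14$ | $(u_h,v_h)$ | $(1,1\to1)$ |
| $15$ | $(u_h+1,\ v_h+1)$ | $(1,1\to1)$ |

Since $u_{h'}+v_h$ determines both $h'$ and $h$, lemma 2 applies to any set of sites of the form $(u_{h'},v_h)$. So $\Pi_k$ and $\Pi'_k$ are programs of degree 9 and size 6.

*The solution.* Write $S_w(z)=S(z-w)$. We claim that the following functions, with all other $x_k^\sigma$ zero, solve (4):

$$
\begin{aligned}
x_0^1&=\sum_h\Big(\kappa_hF_1(u-u_h-2,\,v)+\pi_hS_{(u_h+2,\,v_h+2)}\Big)\\
x_1^\sigma&=\sum_{h\text{ NAND}}\tau_{h_\sigma}S_{(u_{h_\sigma}+2,\,v_h)}\qquad(\sigma=1,2)\\
x_k^1&=\sum_h\pi_hS_{(u_h,v_h)}\qquad(2\le k\le14)\\
x_{15}^1&=\sum_h\pi_hS_{(u_h+1,\,v_h+1)}
\end{aligned}
$$

Evaluate a term of $x_k$ at any of the three sites of an instruction of stage $k$. Each argument of $S$ or $F_1$ has the form $dN+e$, with $d$ even, $|d|\le R$, and $-2\le e\le1$.

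If both $d$'s are positive, the term vanishes by (3). It also vanishes if either $d$ is negative. (In the $F_1$ terms, the second $d$ is always positive.) This leaves the following cases.

- At stage 0 and $w=(u_{h_\sigma}+2,v_h)$, only the two terms indexed by $h_\sigma$ remain. Their arguments at $w$ have the form $(0,p)$, with $p\geq0$ even.
- At stage 1, only the term indexed by $h$ remains in each $x_1^\sigma$. Its argument at $w$ has the form $(p,0)$, with $p\geq 0$ even.
- At later stages, only the term indexed by $h$ remains. Its argument at $w$ is $(0,0)$.

In each case, $S$ or $F_1$ equals 1 at all three sites, so $x_k$ is constant there. Stage 0 reads $\tau_{h_\sigma}$, stage 1 reads $\tau_{h_1}$ and $\tau_{h_2}$, and later stages read $\pi_h$. By lemma 0, the sources the instructions demand are exactly those of the functions above. This proves the claim.

In particular $x_2^1(u_n,v_n)=\pi_n=1+\tau_n$, so we take $z^*=(u_n,v_n)$ and distinguish $x_2$.

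Finally, the $a_k$, the $b_k$, and all the $S$ terms vanish before time $4N>T$. Up to time $T$ we therefore need only the $\kappa_h$ and the programs. These are computable in logarithmic space, without evaluating any gate. ∎

## 5 Embedding networks in matrix groups

Split the sites of a diagram $s$ at even times into two sublattices,
$$E(z)=s(2z),\qquad O(z)=s(2z-(1,1))$$
Two steps of the CA give

$$E=E_\ell\,O^2\,E_r,\qquad O=O_\ell\,(E_{\ell r})^2\,O_r\tag{5}$$

Conversely, any pair satisfying (5) extends to a diagram, by filling in the odd times with the CA rule.

We need two ingredients. The first is a finite pattern that multiplies two passing triangles,
$$A=S\qquad\text{and}\qquad B(u,v)=S(u-5,\,v+5)$$
Let $p(u,v)=S(u-1,v-1)$ on $[1,8]^2$, and let $p=0$ elsewhere. Let $y$, $q$ and $x$ be the indicators of these sets:

$$
\begin{aligned}
y&:\ \{(1,1),(9,1),(1,9)\}\\
q&:\ \{(5,1),(5,3)\}\\
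x&:\ \{(5,1),(5,2),(5,3),(5,4),(6,1),(6,2)\}
\end{aligned}
$$

**Lemma 3.** *We have*
$$Ay=yB=yB_r=0,\qquad A_\ell\,y=\delta p,\qquad pB=\delta q,\qquad p_\ell B_r=\delta x+\mathbf 1_{(7,2)}$$

**Proof.** At each of the three sites of $y$, we have $A=B=B_r=0$ and $A_\ell=1$. Lemma 0 gives $\delta p=y$.

For the last two identities, note that $B=0$ for $u\le4$. The table lists those $v\in[0,8]$ for which $p$ or $B$ is 1:

| $u$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $p$ | 1, 5 | 1, 2, 3, 4 | 1, 3 | 1, 2 | 1 | none |
| $B$ | none | all | 1, 3, 5, 7 | 0, 3, 4, 7, 8 | 3, 7 | 3, 4, 5, 6 |

So $pB$ is supported on $(5,1),(5,2),(5,3),(5,4),(6,1),(6,3)$, which is the support of $\delta q$. Similarly, $p_\ell B_r$ is supported on $(5,1),(5,5),(6,2),(6,4),(7,1)$. The support of $\delta x$ is these five sites together with $(7,2)$. ∎

In other words, a copy $p$ of the first triangle is created and later destroyed. Its collision with the second triangle leaves only a new source at $(7,2)$, along with the finite patterns $x$ and $q$.

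The second ingredient is a pair of free functions that interact only at isolated sites.

**Lemma 4.** *Let $L\geq2$ be a power of 2. There are free functions $\gamma$ and $\gamma'$, valued in row and column vectors of length 2 and of period $3L$ in both variables, such that*
$$\gamma\gamma'=[z\in L\mathbb Z^2],\qquad \gamma_\ell\gamma'_r=0$$
*Here $\gamma$ is an $L$-fold magnification translated by $(0,1)$, and $\gamma'$ is one translated by $(1,0)$.*

**Proof.** Let $\omega$ generate $\mathbb F_4^*$. The functions $\varphi=\omega^{u-v}$ and $\bar\varphi=\omega^{v-u}$ are free, since $\omega+\omega^{-1}=1$. Using dual bases, represent $\mathbb F_4$ by row vectors and by column vectors, so that the product of a row and a column is the trace of the product in $\mathbb F_4$. Put
$$\gamma=(\varphi^{\uparrow L})_r,\qquad \gamma'=(\bar\varphi^{\uparrow L})_\ell$$
Since $\varphi\bar\varphi=1$ has trace zero, $\gamma_\ell\gamma'_r=0$.

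For the same reason, $\gamma\gamma'$ vanishes at $z$ if the two predecessors of $z$ lie in the same $L\times L$ square. If exactly one coordinate of $z$ is divisible by $L$, one predecessor has position $(L-1,k)$ or $(k,L-1)$ in its square, with $k\ne0$. There $S$ vanishes. If both coordinates are divisible by $L$, then $S=1$ at both predecessors, and the product is $\mathrm{Tr}(\omega^2)=1$. ∎

**Theorem 2.** *For every network there are constants $m$ and $L$, and sites $o_c$, with the following property. Every solution gives a space-time diagram $s$ over $SL_m(\mathbb F_2)$ in which $X_c(z)$ is a fixed block of $s(2Lz+2o_c)$. At even times, $s(w)$ depends only on $w\bmod6L$ and on the tracks within a bounded distance of $w/2L$.*

**Proof.** We first place the tracks so that they avoid unwanted collisions. We then define $E$ and $O$, and check the two equations in (5).

*Placing the tracks.* Let $\bar\rho$ bound the absolute values of all coordinates of the offsets, and let $\lambda>2\bar\rho+20$ be a power of 4. Number the pairs in $I\times J$ lexicographically as $n(i,j)=0,1,2,\dots$, and put
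$$U_i=3\lambda\sum_j4^{n(i,j)},\qquad V_j=3\lambda\sum_i4^{n(i,j)},\qquad L=\lambda\,4^{|I||J|}$$
The $U_i$ are distinct multiples of $\lambda$ in $(0,L)$, and they increase with $i$. The same holds for the $V_j$.

Call an integer *$i$-clear* if it lies in $[-\lambda,0)$, or if it equals $U_i-U_{i'}+d$ with $i'\ne i$ and $|d|<\lambda$. Define *$j$-clear* in the same way using the $V_j$.

Let $W=\lambda4^{n(i,j)}$. The base-4 digits of $U_i$ or $U_{i'}$ below the place $W$ contribute at most $W-\lambda$. So an $i$-clear integer is congruent mod $4W$ to a number in $(2W,4W)$, and has a 1 in the bit of weight $2W$. So does a $j$-clear integer. Therefore

$$f^{\uparrow L}\big(Lz+(u,v)\big)=0\quad\text{for all $f$ and $z$, if $u$ is $i$-clear and $v$ is $j$-clear}\tag{6}$$

For each track $c=(i,j)$, put $o_c=(U_i,V_j)+\rho_c$. If $c$ is driven, put $w_c=o_c-(7,2)$. Call the squares
$$w_c+Lz+[0,10]^2,\qquad z\in\mathbb Z^2$$
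the *windows* of $c$. By the choice of $\lambda$, all windows are disjoint.

Inside a window, we take its corner $w_c+Lz$ as the origin. We write $a=(i,j')$ and $b=(i',j)$ for the inputs of $c$, and abbreviate
$$\alpha=\alpha_c(z),\qquad \beta=\beta_c(z),\qquad g=g_c,\qquad \theta=\alpha g\beta$$

*The matrices.* Our matrices have blocks indexed by $I\cup J\cup K$. The set $K$ has one label $(c,h)$, of dimension $2d_{j'}$, for each driven track $c$ and each of the nine sites $h$ in the support of $\delta y$. Let $m$ be the total dimension. We set
$$E=1+X+Y+P,\qquad O=1+C+D+Q$$
where all blocks are zero except the following.

- For each track $c$, block $c$ of $X$ is $X_c^{\uparrow L}$ translated by $o_c$. In each window of $c$, we add $\theta x$ to this block.
- In each window of $c$, block $(j',i')$ of $Y$ is $gy$, block $(i,i')$ of $P$ is $\alpha gp$, and block $(i,j)$ of $Q$ is $\theta q_{\ell r}$.
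- For each $k=(c,h)\in K$, block $(j',k)$ of $C$ is $\gamma\otimes1$, and block $(k,i')$ of $D$ is $\gamma'\otimes g_c$. Both are translated by $w_c+h$.

Thus $X$ and $Q$ have blocks in $I\times J$, $Y$ in $J\times I$, $P$ in $I\times I$, $C$ in $J\times K$, and $D$ in $K\times I$. By lemma 4,

$$\delta C=\delta D=0,\qquad C_\ell D_r=0,\qquad CD=\delta Y\tag{7}$$

By lemma 0 and the network equations, $\delta X$ vanishes outside the windows. In a window of $c$, its only non-zero block is $\theta(\delta x+\mathbf 1_{(7,2)})$ in position $c$.

*What a window sees.* We claim that throughout a window of $c$:

$$\begin{gathered}\text{the only non-zero block of $X$ in column $j'$ is $\alpha A$, in position $a$;}\\ \text{the only non-zero block of $X$ in row $i'$ is $\beta B$, in position $b$.}\end{gathered}\tag{8}$$

Any other track in that column or row differs from $c$ in both labels. So its magnification vanishes in the window by (6). The corrections $\theta x$ in that column or row lie in other windows.

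By (1), $w_c-o_a=(0,\,V_j-V_{j'}+d)$, where $16\mid d$ and $|d|<\lambda$. The second coordinate lies in $(0,L)$ if $j>j'$, and in $(-L,0)$ if $j<j'$. Since $S=1$ along its edges, block $a$ equals $\alpha$ at the origin of the window, by (2). This block is a 16-fold magnification aligned with that origin, so it equals $\alpha A$ on $[0,16)^2$.

In the same way, block $b$ equals $\beta B$ on the square $(5,-5)+[0,16)^2$. The rest of the window, where $u\le4$, lies in the neighboring $16\times16$ square, at positions whose coordinates are at least 11 and 5 respectively. Two numbers below 16 with no common bit sum to at most 15, so the block vanishes there, as does $B$. This proves (8).

*The even sites.* We show that

$$E_\ell\,(1+\delta Y)\,E_r=E,\qquad (E_{\ell r})^2=1+\delta Q\tag{9}$$

Away from the part $[1,10]^2$ of the windows, $Y$ and $P$ vanish at a site and at both its predecessors. There the first equation just says $\delta X=0$.

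Otherwise, the site and its predecessors lie in a single window. Since $i\ne i'$, the only products of two of $X,Y,P$ that can be non-zero there are of the types $XY$, $YX$ and $PX$. Hence
$$
\begin{aligned}
E_\ell(1+\delta Y)E_r={}&1+X_\ell+X_r+Y+P_\ell+P_r\\
&+X_\ell(Y+Y_\ell)+(Y+Y_r)X_r+X_\ell\,\delta Y\,X_r+P_\ell X_r
\end{aligned}
$$
By (8) and lemma 3, the four terms on the second line are, in their respective blocks,
$$
\begin{aligned}
\alpha g\,\big(A_\ell y+(Ay)_\ell\big)&=\alpha g\,\delta p\\
g\beta\,\big(yB_r+(yB)_r\big)&=0\\
\theta\,A_\ell\,(y+y_\ell+y_r)\,B_r&=0\\
\theta\,p_\ell B_r&=\theta\,(\delta x+\mathbf 1_{(7,2)})
\end{aligned}
$$
They add up to $\delta P+\delta X$, which gives the first equation in (9).

For the second, we have $E^2=1+XY+YX+PX$ in characteristic 2. The terms $XY$ and $YX$ vanish. The term $PX$ is $\theta\,pB=\theta\,\delta q$ in block $c$ of each window of $c$, and zero elsewhere. Translating by $(1,1)$ gives $\delta Q$.

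*The odd sites.* We show that

$$O_\ell\,(1+\delta Q)\,O_r=O,\qquad O^2=1+\delta Y\tag{10}$$

Both follow from (7), provided that all the products of types $QC$ and $DQ$ in their expansions vanish.

In a window of $c=(i,j)$, $Q$ is supported on $(6,2)$ and $(6,4)$. Each of these products evaluates $C$ or $D$ at a site within distance 1 of this support in each coordinate. So it suffices to show that block row $j$ of $C$ and block column $i$ of $D$ vanish on $[5,7]\times[1,5]$.

A block of $C$ in row $j$ belongs to a driven track $\bar c=(\bar\imath,\bar\jmath)$ with left input $(\bar\imath,j)$. In particular $\bar\jmath\ne j$. The block is a magnification with origin $w_{\bar c}+h+(0,1)$, where $h\in[1,10]^2$. Modulo $L$, the second coordinate of our site relative to this origin is $j$-clear. If $\bar\imath\ne i$, the first is $i$-clear.

If $\bar\imath=i$, the left input of $\bar c$ is $c$ itself. By (1), $w_{\bar c}$ then has first coordinate 7 in our window, modulo $L$. So the origin of the block has first coordinate between 8 and 17, while our site has first coordinate between 5 and 7. The difference is small and negative, and so is again $i$-clear. In both cases the block vanishes by (6).

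A block of $D$ in column $i$ belongs to a track $\bar c$ with right input $(i,\bar\jmath)$, so $\bar\imath\ne i$. Its origin is $w_{\bar c}+h+(1,0)$. The first relative coordinate is $i$-clear, and the second is $j$-clear if $\bar\jmath\ne j$.

If $\bar\jmath=j$, the right input is $c$, and (1) gives $w_{\bar c}$ second coordinate 7 in our window, modulo $L$. Our site has second coordinate between 1 and 5, so the difference is again small and negative. The block vanishes by (6), which proves (10).

*Completing the proof.* Equations (9) and (10) together give (5). They also give $E^4=O^4=1$, so all our matrices lie in $GL_m(\mathbb F_2)=SL_m(\mathbb F_2)$.

Since $x(7,2)=0$, block $c$ of $E(Lz+o_c)$ is $X_c(z)$. The statement about local dependence is immediate from the definitions of $E$ and $O$. ∎

## 6 CAs based on large simple groups

**Theorem 3.** *There is an $m<4\cdot10^7$ such that the CA based on $SL_m(\mathbb F_2)$ is $\mathbf P$-complete.*

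**Proof.** Apply theorem 2 to the network of theorem 1, and let $c$ be its distinguished track. The row of $s$ at time 0 depends only on the tracks at times $|u+v|\le T$, for some constant $T$. Use this $T$ in theorem 1.

Given a circuit with $n$ gates, let $(u^*,v^*)=2Lz^*+2o_c$. Output the row
$$s(u,-u),\qquad -v^*\le u\le u^*$$
It has length $\mathcal O(n^4)$, and is computable in logarithmic space. The bottom of its light-cone is $s(u^*,v^*)$. A fixed entry of this matrix is zero exactly when the circuit outputs 1, so we take $F$ to be the set of matrices with a zero there.

It remains to bound $m$. The 64 original labels in theorem 1 contribute 128, and the labels in $K$ for the 48 tracks $a_k,b_k,x_k$ contribute $48\cdot36$.

Each of the 32 programs uses eight steps of lemma 1, with new dimensions $d=6\cdot3^k$ for $1\le k\le8$. Each step adds $2d$ for its two labels and $18d$ in $K$. So
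$$m=128+1728+32\cdot20\sum_{k=1}^8 6\cdot3^k<4\cdot10^7$$
∎

Recall that $G$ *involves* $H$ if $H$ is a factor group of a subgroup of $G$. As in lemma 2 of [14], we can predict the CA of $H$ by lifting its initial row to that subgroup and replacing $F$ with its pre-image. This gives:

**Corollary 1.** *With $m$ as in theorem 3, the CA of every finite group that involves $SL_m(\mathbb F_2)$ is $\mathbf P$-complete. This includes:*

1. *$A_n$ and $S_n$, for all $n\ge2^m$;*
2. *$PSL_n(\mathbb F_q)$, for all $n\ge m$ and all even $q$;*
3. *every finite simple group of Lie type whose Weyl group has rank at least $2^m$.*

**Proof.** The simple group $SL_m(\mathbb F_2)$ acts faithfully, by even permutations, on the $2^m$ vectors of $\mathbb F_2^m$. This gives the first case. It also embeds in $SL_n(\mathbb F_q)$ and meets the center trivially, which gives the second.

A simple group of Lie type involves its Weyl group. If this has rank $k\geq9$, it is of type $A_k$, $B_k$ or $D_k$, and so contains $S_k$ [5]. The third case then follows from the first. ∎

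By the classification of finite simple groups, this proves the conjecture of [14] for every non-Abelian finite simple group, apart from finitely many groups and those of Lie type of bounded rank. It also answers the question posed there, and settles the earlier conjecture of [13], in the following sense.

**Corollary 2.** *The CAs of all finite groups can be predicted in $\mathbf{NC}$ if and only if $\mathbf P=\mathbf{NC}$.*

## 7 Conclusion

A CA based on a group has a rigid wiring diagram, and no way to stop a signal. We have shown that for large simple groups, it can nonetheless evaluate arbitrary circuits with polynomial overhead. So these CAs belong with the universal rules of [10, 16] as far as prediction is concerned. This contrasts with the solvable case [14], and with the limited simulation power of affine rules [8].

We have not proved the conjecture of [14] in full. Our $m$ is enormous, although we have made no effort to reduce it. Moreover, our gates work inside non-Abelian 2-subgroups, while the Sylow 2-subgroups of $A_5$ are Abelian. Settling that case seems to need a different mechanism.

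The group $SL_3(\mathbb F_2)$, of order 168, does have non-Abelian 2-subgroups, and may be a more accessible next step. We leave its complexity, and that of $A_5$, as open problems.
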